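\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Monotone contrast and uniform Schauder estimates]
{Monotone contrast, closely spaced inclusions,\\ and uniform Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65, 35J15, 35J47, 74E30}
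\keywords{Transmission problems, composite materials, high contrast, Schauder estimates, linear elasticity}

\begin{abstract}
We consider the conductivity equation with two closely spaced inclusions, one less conducting and one more conducting than the background. In every dimension, and for inclusions of arbitrary $C^{m,\gamma}$ shape, we prove piecewise $C^{m,\gamma}$ estimates that are independent of both conductivities and of the distance between the inclusions. This answers a question of Dong and Yang, who obtained uniform derivative bounds for two discs in the plane. The result follows from a Schauder estimate, without loss in the H\"older exponent, for elliptic systems in finitely many layers whose interfaces may touch. Linear elasticity is included. The constant depends on the conductivities only through a one-sided bound on their successive ratios. We also prove that this condition is necessary, up to reversing the order of the layers.
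\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The field in a composite material can become very large where two inclusions almost touch. Whether it does depends on their distance and on their contrast with the background. The model equation is
\begin{equation}\label{eq:model}
 \dv(a\nabla u)=\dv F,
\end{equation}
where $a$ takes the values $k_-$ and $k_+$ in two inclusions and the value one elsewhere. For fixed $k_\pm$, the gradient stays bounded as the inclusions approach each other \cite{LV}. This bound is lost if $k_-$ and $k_+$ both tend to zero or both tend to infinity.

We study the remaining regime $k_-\leq1\leq k_+$. For two discs in the plane, Ji and Kang \cite{JK} found that the gradient does not blow up in this regime, and Dong and Yang \cite{DY} bounded the derivatives of all orders. In their survey \cite[Section~6]{DYsurvey}, Dong and Yang pose the extension of the planar theorem to dimensions $n\geq3$ as an open problem.

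Theorem~\ref{thm:inclusions} solves this problem, and does so for inclusions of arbitrary shape. We deduce it from Theorem~\ref{thm:layers}, a local estimate for systems with any finite number of interfaces. Theorem~\ref{thm:necessity} shows that the hypothesis on the conductivities in that estimate cannot be weakened.

\subsection{Geometric assumptions}

We fix integers $n\geq2$ and $d,m,N\geq1$ and an exponent $0<\gamma<1$. Points are written $x=(x',x_n)$, and $B_r=B_r(0)$. For an open set $G$ we put
\[
 \|v\|_{l;G}=\sum_{i=0}^l\sup_G|D^iv|,\qquad
 \|v\|_{l,\gamma;G}=\|v\|_{l;G}
 +\sup_{\substack{x,y\in G\\ x\neq y}}\frac{|D^lv(x)-D^lv(y)|}{|x-y|^\gamma}.
\]
We omit $G$ when it is the whole space.

The interfaces are the graphs $\Gamma_j$ of functions $h_j\colon\R^{n-1}\to\R$ with
\begin{equation}\label{eq:graphs}
 h_1\leq h_2\leq\dots\leq h_N,\qquad \|\nabla h_j\|_{m-1,\gamma}\leq M.
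\end{equation}
With $h_0=-\infty$ and $h_{N+1}=\infty$, the layers are
\[
 L_j=\{x:h_j(x')<x_n<h_{j+1}(x')\},\qquad 0\leq j\leq N.
\]
A layer may be arbitrarily thin, disconnected, or empty. Piecewise norms are denoted by
\[
 \pn{v}_{m;G}=\max_j\|v\|_{m;L_j\cap G},\qquad
 \pn{v}_{m,\gamma;G}=\max_j\|v\|_{m,\gamma;L_j\cap G}.
\]

\subsection{Assumptions on the coefficients}

The unknown $u$ takes values in $\R^d$. In $L_j$ the coefficient is $k_jA_j$, where $k_j>0$ is a constant, called the conductivity, and $A_j=(A_j^{\alpha\beta})_{\alpha,\beta=1}^n$ consists of $d\times d$ matrix functions on $\R^n$. It acts on a matrix $\xi$ with columns $\xi_1,\dots,\xi_n\in\R^d$ by $(A_j\xi)_\alpha=A_j^{\alpha\beta}\xi_\beta$. Repeated Greek indices are summed. We assume that, for some $\lambda>0$,
\begin{equation}\label{eq:elliptic}
 \|A_j\|_{m-1,\gamma}\leq M,\qquad A_j(x)\xi:\xi\geq\lambda|\Pi\xi|^2
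 \quad\text{for all }x,\xi.
\end{equation}
Here either $\Pi\xi=\xi$, or $d=n$ and $\Pi\xi=(\xi+\xi^T)/2$. The second choice covers linear elasticity. Our hypothesis on the conductivities is the monotone contrast condition
\begin{equation}\tag{MC}\label{eq:MC}
 \rho_j:=k_{j-1}/k_j\leq K,\qquad 1\leq j\leq N.
\end{equation}
No lower bound on $\rho_j$ is assumed. Unless stated otherwise, constants depend only on
\begin{equation}\label{eq:data}
 \mathbf p=(n,d,m,N,\gamma,\lambda,M,K).
\end{equation}

Given matrix functions $f_0,\dots,f_N$ on $\R^n$, write $\|f\|=\max_j\|f_j\|_{m-1,\gamma}$. A \emph{weak solution} in $B_1$ is a function $u\in H^1(B_1;\R^d)$ such that
\begin{equation}\label{eq:weak}
 \sum_{j=0}^Nk_j\int_{L_j\cap B_1}(A_j\nabla u-f_j):\nabla\phi\dd x=0,
 \qquad\phi\in C_0^\infty(B_1;\R^d).
\end{equation}

\subsection{Main results}

Our first theorem concerns the scalar equation \eqref{eq:model}. Let $D_-$ and $D_+$ be bounded $C^{m,\gamma}$ domains with disjoint closures. Let $\Om'\subset\Om$ be bounded open sets with
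\[
 \overline{D_-}\cup\overline{D_+}\subset\Om',\qquad
 \dist(\Om',\partial\Om)\geq r_0>0,
\]
and put $D_0=\Om\setminus(\overline{D_-}\cup\overline{D_+})$. In $D_-,D_0,D_+$ respectively, let $a$ equal $k_-,1,k_+$ and let $F$ agree with vector fields $F_-,F_0,F_+\in C^{m-1,\gamma}(\R^n)$.

\begin{thm}\label{thm:inclusions}
Let $n\geq2$ and $0<k_-\leq1\leq k_+<\infty$. Every weak solution $u\in H^1(\Om)$ of \eqref{eq:model} satisfies
\begin{multline}\label{eq:inclusions}
 \|u\|_{m,\gamma;D_-}+\|u\|_{m,\gamma;D_0\cap\Om'}+\|u\|_{m,\gamma;D_+}
 +k_+\|\nabla u\|_{m-1,\gamma;D_+}\\
 \leq C\bigl(\|u\|_{L^2(\Om)}+k_-^{-1}\|F_-\|_{m-1,\gamma}
 +\|F_0\|_{m-1,\gamma}+\|F_+\|_{m-1,\gamma}\bigr).
\end{multline}
The constant depends only on $n,m,\gamma,r_0$ and on the diameters and $C^{m,\gamma}$ characters of $D_\pm$. In particular, it is independent of $k_-$, $k_+$ and $\dist(D_-,D_+)$.
\end{thm}

\begin{rem}
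The inclusions need not be convex, and they may be close along a large part of their boundaries. Neither the factor $k_-^{-1}$ nor the exponent $\gamma$ can be improved. Indeed, every $u\in C^{m,\gamma}$ with compact support in $D_-$ is a solution with $F_-=k_-\nabla u$ and $F_0=F_+=0$.
\end{rem}

The second theorem is the local estimate behind Theorem~\ref{thm:inclusions}.

\begin{thm}\label{thm:layers}
Assume \eqref{eq:graphs}, \eqref{eq:elliptic} and \eqref{eq:MC}. There is $C=C(\mathbf p)$ such that every weak solution in $B_1$ satisfies
\begin{equation}\label{eq:layers}
 \pn{u}_{m,\gamma;B_{1/2}}\leq C\bigl(\|u\|_{L^2(B_1)}+\|f\|\bigr).
\end{equation}
\end{thm}

\begin{rem}
No norm of $u$ in \eqref{eq:layers} is weighted by the conductivities. In elasticity, the theorem bounds the strain and its derivatives between an arbitrarily soft and an arbitrarily stiff phase. After a reflection in $x_n$, it also applies if $k_j\leq Kk_{j-1}$ for all $j$.
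\end{rem}

The third theorem is a converse, for which the gradient bound alone suffices.

\begin{thm}\label{thm:necessity}
Let $d=1$, $A_j=\mathrm I$, $f_j=0$ and $M>0$, and let $\mathcal K\subset(0,\infty)^{N+1}$. Suppose that there is $C_0\geq1$ such that
\begin{equation}\label{eq:assumed}
 \|\nabla u\|_{L^\infty(B_{1/2})}\leq C_0\|u\|_{L^\infty(B_1)}
\end{equation}
for all $(k_0,\dots,k_N)\in\mathcal K$, all interfaces satisfying \eqref{eq:graphs}, and all weak solutions in $B_1$. Then there is $K<\infty$ such that each element of $\mathcal K$ satisfies \eqref{eq:MC}, either in the given order or in the reverse order.
\end{thm}

\subsection{Relation to the literature}

For bounded contrast, Bonnetier and Vogelius \cite{BV} proved that the gradient is bounded near two touching discs. Li and Vogelius \cite{LV} obtained piecewise $C^{1,\gamma'}$ estimates for general $C^{1,\gamma}$ inclusions, independent of their distance, and Li and Nirenberg \cite{LN} extended them to systems. Dong and Xu \cite{DX1} raised the exponent to $\gamma'=\gamma/(1+\gamma)$. Higher derivatives were treated for discs in \cite{LV,DZ,DL} and for general interfaces in \cite{DX2}. The general estimates in these papers depend on a two-sided bound for the contrast. Theorem~\ref{thm:layers} needs a bound on one side only, and it has $\gamma'=\gamma$.

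When both inclusions are very good conductors, or both are very poor conductors, the gradient generally blows up. We refer to \cite{AKL,BLY,DLY} for the rates and to \cite{DYsurvey} for a survey.

The closest earlier works are \cite{JK} and \cite{DY}. Their results for finite conductivities of mixed type rely on explicit representation formulas for two discs. Dong and Yang \cite{DY} also treat smooth strictly convex inclusions in all dimensions in the limiting case $k_-=0$, $k_+=\infty$, which is a boundary value problem in the background alone. Theorem~\ref{thm:inclusions} covers the whole range between that limit and bounded contrast.

Two ingredients of our proof are classical. We prove a Schauder estimate by blow-up and a Liouville theorem, following Simon \cite{Simon}. We also use tangential differences in flat laminates, as in \cite{CKV,LN}. Quasi-monotonicity conditions on coefficients are known to give estimates independent of the contrast in other settings, for example for multilevel methods \cite{DSW} and at cross points of planar interfaces \cite{Petzoldt}.

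\subsection{Discussion of the proofs}

The energy of \eqref{eq:weak} degenerates with the contrast, so we work with the transmission conditions instead. After division by $k_j$, the conditions on $\Gamma_j$ involve only $\rho_j$, which lies in the compact interval $[0,K]$. Together with the equation, they determine all derivatives of $u$ just above $\Gamma_j$ from those just below it, with a uniform bound. The inverse map is not uniformly bounded. We therefore always control a thin layer from a thick layer beneath it.

In the blow-up argument we rescale the tensor $D^mu$ and subtract a separate constant in each layer. This avoids comparing the normals of neighbouring interfaces at a quantitative rate, and no H\"older exponent is lost. The limit is a flat laminate in which some layers may have collapsed and some $\rho_j$ may vanish. An interface with $\rho_j=0$ is a Neumann boundary for the material above it and a Dirichlet boundary for the material below it. The Liouville theorem can therefore be proved block by block, starting from the top.

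\subsection{Organization of the paper}

Section~\ref{sec:interface} derives the interface relations and an interpolation inequality. Section~\ref{sec:flat} proves the Liouville theorem. Theorems~\ref{thm:layers} and \ref{thm:inclusions} are proved in Section~\ref{sec:schauder}. Section~\ref{sec:examples} proves Theorem~\ref{thm:necessity} and shows that the constant must depend on $N$.

\section{Interface relations and interpolation}\label{sec:interface}

We call a configuration satisfying \eqref{eq:graphs}, \eqref{eq:elliptic} and \eqref{eq:MC} \emph{regular} if all $h_j,A_j,f_j$ are smooth and $h_1<\dots<h_N$ everywhere. For such a configuration, the restriction $u_j$ of a weak solution to $L_j$ is smooth in $\overline{L_j}\cap B_1$. This is the usual regularity at a single interface, proved by flattening and tangential difference quotients, see \cite[Chapter~4]{McLean}. We use it only qualitatively. Equation \eqref{eq:weak} then says that
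\begin{equation}\label{eq:interior}
 \dv(A_j\nabla u_j-f_j)=0\quad\text{in }L_j\cap B_1,
\end{equation}
and that on $\Gamma_j\cap B_1$, with $\nu=(-\nabla h_j,1)$,
\begin{equation}\label{eq:transmission}
 u_j=u_{j-1},\qquad
 (A_j\nabla u_j-f_j)\nu=\rho_j(A_{j-1}\nabla u_{j-1}-f_{j-1})\nu.
\end{equation}

\subsection{Cauchy data of a symmetric tensor}

Let $A$ be a constant tensor satisfying \eqref{eq:elliptic}, and let $p\in\R^{n-1}$ with $|p|\leq M$. Put $\nu=(-p,1)$. The vectors $t_i=e_i+p_ie_n$, $1\leq i\leq n-1$, form a basis of $\nu^\perp$. The matrix $A(\nu)=\nu_\alpha\nu_\beta A^{\alpha\beta}$ has a bounded inverse, because
\begin{equation}\label{eq:normal}
 A(\nu)\eta\cdot\eta\geq\lambda|\Pi(\eta\otimes\nu)|^2\geq\tfrac12\lambda|\eta|^2|\nu|^2.
\end{equation}
For a symmetric $l$-linear map $U\colon(\R^n)^l\to\R^d$, $1\leq l\leq m$, define
\begin{align*}
 \sT_pU&=\bigl(U[t_{i_1},\dots,t_{i_l}]\bigr)_{i_1,\dots,i_l},\\
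 \sN_{A,p}U&=\bigl(\nu_\alpha A^{\alpha\beta}U[e_\beta,t_{i_2},\dots,t_{i_l}]\bigr)_{i_2,\dots,i_l},\\
 \sL_AU&=A^{\alpha\beta}U[e_\alpha,e_\beta,\cdot,\dots,\cdot],
\end{align*}
with $\sL_AU=0$ if $l=1$. The next lemma says that these three quantities determine $U$.

\begin{lem}\label{lem:cauchy}
We have
\[
 |U|\leq C\bigl(|\sT_pU|+|\sN_{A,p}U|+|\sL_AU|\bigr).
\]
For $l=1$, the map $U\mapsto(\sT_pU,\sN_{A,p}U)$ is a bijection onto $(\R^d)^{n-1}\times\R^d$.
\end{lem}

\begin{proof}
Let $U_s$ be the array of values of $U$ with $s$ arguments equal to $\nu$ and the others chosen among the $t_i$. Then $U_0=\sT_pU$. Since $e_\beta-\nu_\beta|\nu|^{-2}\nu\in\nu^\perp$,
\[
 \sN_{A,p}U=|\nu|^{-2}A(\nu)U_1+O(|U_0|).
\]
For $2\leq s\leq l$, evaluate $\sL_AU$ on $s-2$ copies of $\nu$ and $l-s$ of the vectors $t_i$. The result is $|\nu|^{-4}A(\nu)U_s+O(|U_{s-1}|+|U_{s-2}|)$. The estimate follows from \eqref{eq:normal} by induction on $s$. For $l=1$, the map is injective between spaces of dimension $dn$.
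\end{proof}

\subsection{Propagation across the interfaces}

By a \emph{remainder of order $l$} we mean an array whose entries are sums of a bounded number of terms $bv$. Here $\|b\|_{0,\gamma}\leq C$, and $v$ is a derivative of order at most $l-1$ of a component of $u_j$ or $f_j$. On $\Gamma_j$ we also allow $u_{j-1}$ and $f_{j-1}$. Differentiating the equations gives the following relations.

\begin{lem}\label{lem:relations}
Let $u$ be a weak solution in $B_1$ for a regular configuration, and let $1\leq l\leq m$. There are remainders $R_1,R_2,R_3$ of order $l$ such that, with $p=\nabla h_j(x')$,
\begin{align}
 \sT_p(D^lu_j-D^lu_{j-1})&=R_1&&\text{on }\Gamma_j\cap B_1,\label{eq:relT}\\
 \sN_{A_j,p}D^lu_j-\rho_j\sN_{A_{j-1},p}D^lu_{j-1}&=R_2&&\text{on }\Gamma_j\cap B_1,\label{eq:relN}\\
 \sL_{A_j}D^lu_j&=R_3&&\text{in }\overline{L_j}\cap B_1.\label{eq:relL}
\end{align}
Moreover, at every point of $\Gamma_j\cap B_1$,
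\begin{equation}\label{eq:upward}
 \sum_{l=0}^m|D^lu_j|\leq C\Bigl(\sum_{l=0}^m|D^lu_{j-1}|+\|f\|\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Evaluate \eqref{eq:transmission} at $(x',h_j(x'))$. Differentiate the first identity $l$ times and the second $l-1$ times in $x'$. If $l\geq2$, also differentiate \eqref{eq:interior} $l-2$ times in $x$. The terms containing derivatives of $u$ of order $l$ are the left sides of \eqref{eq:relT}--\eqref{eq:relL}. The other coefficients are polynomials in $\rho_j$ and in derivatives of $\nabla h_j$, $A_j$ and $A_{j-1}$ of order at most $l-1$. They are bounded in $C^{0,\gamma}$, since $\rho_j\leq K$. Estimate \eqref{eq:upward} now follows from Lemma~\ref{lem:cauchy} by induction on $l$, starting from $u_j=u_{j-1}$.
\end{proof}

The standard interpolation inequalities are not uniform in a thin layer. For solutions, \eqref{eq:upward} provides a substitute.

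\begin{lem}\label{lem:interpolation}
Let $u$ be as in Lemma~\ref{lem:relations}. For $0<\theta\leq1/(8N+8)$,
\[
 \pn{u}_{m;B_{3/4}}\leq C\bigl(\theta^\gamma\pn{u}_{m,\gamma;B_1}
 +\theta^{-m-n/2}\|u\|_{L^2(B_1)}+\|f\|\bigr).
\]
\end{lem}

\begin{proof}
Let $x\in L_j\cap B_{3/4}$. The interfaces divide the segment from $x-(N+1)\theta e_n$ to $x$ into at most $N+1$ pieces. One of them has length at least $\theta$. If $z$ is its midpoint, then the ball with center $z$ and radius $\theta/(2M+2)$ lies in $B_1$ and in a single layer. On this ball, compare $u$ with its Taylor polynomial of degree $m$ at $z$. Equivalence of norms on polynomials gives
\[
 \sum_{l=0}^m|D^lu(z)|\leq C\bigl(\theta^\gamma\pn{u}_{m,\gamma;B_1}
 +\theta^{-m-n/2}\|u\|_{L^2(B_1)}\bigr).
\]
Now move upward from $z$ to $x$. Within a layer, the sum on the left changes by at most $C\theta^\gamma\pn{u}_{m,\gamma;B_1}$. At each of the at most $N$ crossings, apply \eqref{eq:upward}.
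\end{proof}

\section{Flat laminates and the Liouville theorem}\label{sec:flat}

We next study the limits that will occur in the blow-up argument. Fix $p$, $\nu$ and $t_1,\dots,t_{n-1}$ as in Section~\ref{sec:interface}.

\begin{defn}
A \emph{flat laminate} consists of an integer $J\geq0$, real numbers $s_1\leq\dots\leq s_J$, constant tensors $A_0,\dots,A_J$ satisfying \eqref{eq:elliptic}, and numbers $\rho_1,\dots,\rho_J\in[0,\infty)$. With $s_0=-\infty$ and $s_{J+1}=\infty$, we set
\[
 S_j=\{x:s_j\leq x\cdot\nu\leq s_{j+1}\},\qquad H_j=\{x:x\cdot\nu=s_j\}.
\]
The slab $S_j$ is \emph{thick} if $s_j<s_{j+1}$ and \emph{collapsed} otherwise.
\end{defn}

The slabs $S_0$ and $S_J$ are always thick. In this section, constants may depend on the laminate.

\subsection{Solutions of sublinear growth}

We begin with laminates that have no collapsed slabs.

\begin{lem}\label{lem:sublinear}
Suppose that all slabs are thick. Let $z\colon\R^n\to\R^d$ be continuous, with $z_j=z|_{S_j}\in C^1(S_j)$. Assume that $\dv(A_j\nabla z_j)=0$ weakly in the interior of $S_j$, and that
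\[
 (A_j\nabla z_j)\nu=\rho_j(A_{j-1}\nabla z_{j-1})\nu\quad\text{on }H_j.
\]
If $|z(x)|\leq C(1+|x|)^\gamma$, then $z$ is constant.
\end{lem}

\begin{proof}
The hyperplanes $H_j$ with $\rho_j=0$ divide $\R^n$ into blocks, which we treat from the top down. Let $\Sigma=\{\sigma_-\leq x\cdot\nu\leq\sigma_+\}$ be a block, where $-\infty\leq\sigma_-<\sigma_+\leq\infty$. By induction, and after subtracting a constant, we may assume that $z=0$ on $\{x\cdot\nu\geq\sigma_+\}$. This is no condition for the top block. We must show that $z$ is constant on $\Sigma$.

For the slabs in $\Sigma$, choose $\kappa_j>0$ with $\kappa_{j-1}/\kappa_j=\rho_j$, and set $\mathcal A=\kappa_jA_j$ in $S_j$. The flux $(\mathcal A\nabla z)\nu$ is continuous across the interfaces inside $\Sigma$. It vanishes on the lower face of $\Sigma$ if $\sigma_-$ is finite. Hence
\begin{equation}\label{eq:block}
 \int_\Sigma\mathcal A\nabla z:\nabla\phi\dd x=0
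\end{equation}
for all compactly supported Lipschitz $\phi$ that vanish on $\{x\cdot\nu\geq\sigma_+\}$.

Take $\phi=\eta^2z$ with $\eta\in C_0^\infty(\R^n)$, and write $X=\nabla(\eta z)$ and $E=z\otimes\nabla\eta$. Then \eqref{eq:block} reads $\int_\Sigma\mathcal A(X-E):(X+E)=0$. With norms in $L^2(\Sigma)$, this gives
\[
 \|\Pi X\|^2\leq C\bigl(\|X\|\|E\|+\|E\|^2\bigr).
\]
We also have $\|X\|\leq C\|\Pi X\|$. If $\Pi$ is the symmetrization, this is Korn's inequality for $\eta z$ on $\{x\cdot\nu>\sigma_-\}$, which is a half-space or $\R^n$. It follows from Korn's second inequality on a half-ball or a ball by scaling. Thus $\|X\|\leq C\|E\|$, and
\begin{equation}\label{eq:caccioppoli}
 \|\nabla z\|_{L^2(\Sigma\cap B_R)}\leq CR^{-1}\|z\|_{L^2(\Sigma\cap B_{2R})}.
\end{equation}

For $e\in\nu^\perp$, let $\delta_ez=z(\cdot+e)-z$. By \eqref{eq:caccioppoli},
\[
 \|\delta_ez\|_{L^2(\Sigma\cap B_R)}\leq C|e|R^{-1}\|z\|_{L^2(\Sigma\cap B_{4R})},
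 \qquad R\geq|e|.
\]
The function $\delta_ez$ again satisfies \eqref{eq:block} and vanishes on $\{x\cdot\nu\geq\sigma_+\}$. We may therefore iterate this estimate $l>n/2+\gamma$ times and let $R\to\infty$, to obtain $\delta_e^lz=0$ on $\Sigma$. For $x\in\Sigma$, the sequence $i\mapsto z(x+ie)$ is then a polynomial of sublinear growth, so it is constant.

It follows that $z=\zeta(x\cdot\nu)$ on $\Sigma$. By \eqref{eq:block}, the flux $\mathcal A(\nu)\zeta'$ is constant there. If $\sigma_-$ is finite, the constant is zero by the condition on the lower face. If $\sigma_-=-\infty$, then $\zeta$ is affine on a half-line, and the constant is zero by the growth bound. Now \eqref{eq:normal} gives $\zeta'=0$.
\end{proof}

\subsection{Tensor fields on a general laminate}

The form of the Liouville theorem that we need allows collapsed slabs and imposes the interface relations only up to constants. If $W_j$ takes values in the symmetric $m$-linear maps and $\tau=(t_{i_2},\dots,t_{i_m})$, we regard
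\[
 G_j^\tau=W_j[\,\cdot\,,t_{i_2},\dots,t_{i_m}]
\]
as a $d\times n$ matrix field. For $m=1$, this is just $W_j$.

\begin{prop}\label{prop:liouville}
Given a flat laminate, let each $W_j$ have finite $\gamma$-H\"older seminorm on $S_j$. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the interior of each thick slab and for every $\tau$, the rows of $G_j^\tau$ are curl free and $\dv(A_jG_j^\tau)=0$, in the sense of distributions.
\item $\sL_{A_j}W_j$ is constant on $S_j$.
\item $\sT_p(W_j-W_{j-1})$ and $\sN_{A_j,p}W_j-\rho_j\sN_{A_{j-1},p}W_{j-1}$ are constant on $H_j$.
\end{enumerate}
Then each $W_j$ is constant on $S_j$.
\end{prop}

\begin{proof}
Fix $\tau$ and write $G_j=G_j^\tau$. By (iii) and the last assertion of Lemma~\ref{lem:cauchy}, we can add constant matrices to $G_1,\dots,G_J$, in this order, so that
\[
 \sT_pG_j=\sT_pG_{j-1},\qquad (A_jG_j)\nu=\rho_j(A_{j-1}G_{j-1})\nu
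 \quad\text{on }H_j.
\]
Discard the collapsed slabs. The same identities then hold between consecutive thick slabs, with $\rho_j$ replaced by the product of the intervening ratios.

On a thick slab, $G_j=\nabla w_j$ with $w_j\in C^1(S_j)$. Adjacent traces have the same tangential gradient. After adding constants, the $w_j$ therefore form a continuous function $w$ with $|\nabla w|\leq C(1+|x|)^\gamma$. For $e\in\nu^\perp$, Lemma~\ref{lem:sublinear} applies to $w(\cdot+e)-w$ and shows that this difference is constant. Thus, on a thick slab, $G_j$ depends only on $x\cdot\nu$. By (i), both $\sT_pG_j$ and $(A_jG_j)\nu$ are constant there, and Lemma~\ref{lem:cauchy} shows that $G_j$ is constant.

Since $\tau$ was arbitrary, $\sT_pW_j$ and $\sN_{A_j,p}W_j$ are constant on each thick slab. By (ii) and Lemma~\ref{lem:cauchy}, so is $W_j$. Finally, let $S_j=H_j$ be collapsed, and suppose that $W_{j-1}$ is constant. Then (ii), (iii) and Lemma~\ref{lem:cauchy} show that $W_j$ is constant. As $S_0$ is thick, induction on $j$ completes the proof.
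\end{proof}

\section{Uniform Schauder estimates}\label{sec:schauder}

We first prove the estimate with a small error term. We then absorb that term, remove the regularity assumption, and pass to inclusions.

\subsection{The blow-up argument}

The next proposition is the main step in the proof of Theorem~\ref{thm:layers}.

\begin{prop}\label{prop:blowup}
For each $\delta>0$ there is $C_\delta=C(\mathbf p,\delta)$ such that, for every regular configuration and every weak solution in $B_1$,
\[
 \pn{u}_{m,\gamma;B_{1/2}}\leq\delta\pn{u}_{m,\gamma;B_1}
 +C_\delta\bigl(\|u\|_{L^2(B_1)}+\|f\|\bigr).
\]
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of regular configurations with the same $\mathbf p$, and of solutions, such that
\[
 \pn{u}_{m,\gamma;B_1}=1,\qquad \pn{u}_{m,\gamma;B_{1/2}}>\delta,\qquad
 \|u\|_{L^2(B_1)}+\|f\|\to0.
\]
We suppress the index of the sequence and pass to subsequences freely. Since $\theta$ is arbitrary in Lemma~\ref{lem:interpolation},
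\[
 \eps:=\pn{u}_{m;B_{3/4}}+\|f\|\to0.
\]
Hence there are a fixed index $j_*$ and distinct points $x,y\in L_{j_*}\cap B_{1/2}$ with
\begin{equation}\label{eq:twopoints}
 |D^mu_{j_*}(x)-D^mu_{j_*}(y)|\geq\tfrac12\delta r^\gamma,\qquad r=|x-y|.
\end{equation}
In particular, $r^\gamma\leq4\eps/\delta\to0$.

\emph{The limiting laminate.} Put $\Psi(X)=x+rX$. The set $\Psi^{-1}(\Gamma_j)$ is the graph of
\[
 \widetilde h_j(X')=r^{-1}\bigl(h_j(x'+rX')-x_n\bigr).
\]
We may assume that $(y-x)/r\to Y$ and that
\[
 \widetilde h_j(0)\to s_j\in[-\infty,\infty],\quad
 \nabla h_j(x')\to p_j,\quad A_j(x)\to\bar A_j,\quad\rho_j\to\bar\rho_j\in[0,K].
\]
If $s_j$ is infinite, then $\widetilde h_j\to s_j$ locally uniformly. If $s_j$ is finite, then $\widetilde h_j\to s_j+p_j\cdot X'$ locally in $C^1$. These affine limits are ordered on all of $\R^{n-1}$, so they have a common slope $p$. We take $p=0$ if no $s_j$ is finite.

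Set $s_0=-\infty$ and $s_{N+1}=\infty$, and retain the indices $j$ with $s_j<\infty$ and $s_{j+1}>-\infty$. They are consecutive and include $j_*$. The corresponding slabs $S_j$, with the tensors $\bar A_j$ and the ratios $\bar\rho_j$, form a flat laminate, and $0,Y\in S_{j_*}$. Every point of $S_j$ is a limit of points of $\Psi^{-1}(\overline{L_j})$, and every point of $H_j$ is a limit of points of $\Psi^{-1}(\Gamma_j)$. A compact subset of the interior of $S_j$ eventually lies in $\Psi^{-1}(L_j\cap B_1)$.

\emph{The limiting fields.} For each retained $j$, choose a bounded sequence of points $Z_j\in\Psi^{-1}(\overline{L_j})$ and set
\[
 \widetilde W_j(X)=r^{-\gamma}\bigl(D^mu_j(\Psi X)-D^mu_j(\Psi Z_j)\bigr),
 \qquad X\in\Psi^{-1}(\overline{L_j}\cap B_1).
\]
This field vanishes at $Z_j$ and has $\gamma$-H\"older seminorm at most one. Extend its components to $\R^n$ without increasing their seminorms. By the Arzel\`a--Ascoli theorem, the extensions converge locally uniformly to a field $W_j$ with finite seminorm. By \eqref{eq:twopoints},
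\begin{equation}\label{eq:nonconstant}
 |W_{j_*}(0)-W_{j_*}(Y)|\geq\delta/2.
\end{equation}

\emph{The limiting equations.} Let $X$ and $X^*$ be bounded sequences in $\Psi^{-1}(\overline{L_j})$. On the segment from $\Psi X$ to $\Psi X^*$, replace each point $z$ by
\[
 \bigl(z',\max\{h_j(z'),\min\{z_n,h_{j+1}(z')\}\}\bigr).
\]
This gives a path of length $O(r)$ with the same endpoints, which eventually lies in $\overline{L_j}\cap B_{3/4}$. Hence the derivatives of $u_j$ of order less than $m$ change by $O(\eps r)$ between the endpoints. Those of $f_j$ change by $O(\eps r^\gamma)$. All these derivatives are bounded by $\eps$. It follows that every remainder of order $m$ changes by $O(\eps r^\gamma)$. If both points lie on $\Gamma_j$, the argument applies to both adjacent layers. Moreover, if $\|b\|_{0,\gamma}\leq C$, then $|D^mu_j|\leq\eps$ gives
\begin{multline}\label{eq:freeze}
 r^{-\gamma}\bigl((bD^mu_j)(\Psi X)-(bD^mu_j)(\Psi X^*)\bigr)\\
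 =b(\Psi X)\bigl(\widetilde W_j(X)-\widetilde W_j(X^*)\bigr)+O(\eps).
\end{multline}
These estimates are uniform for $X,X^*$ in a bounded set.

Take $l=m$ in \eqref{eq:relT}--\eqref{eq:relL}. Subtract the values at two such points, divide by $r^\gamma$, and pass to the limit. This proves (ii) and (iii) of Proposition~\ref{prop:liouville}.

To prove (i), fix $\tau=(t_{i_2},\dots,t_{i_m})$, formed with the limiting slope $p$. Let $\partial_\tau$ be the corresponding derivative of order $m-1$. In $\Psi^{-1}(L_j\cap B_1)$, the field $\widetilde W_j[\,\cdot\,,\tau]$ is a gradient, so its limit $G_j^\tau$ is curl free in the interior of $S_j$. By \eqref{eq:interior}, the field
\[
 V=\partial_\tau(A_j\nabla u_j-f_j)=A_jD^mu_j[\,\cdot\,,\tau]+R
\]
is divergence free, and $R$ is a remainder of order $m$. By \eqref{eq:freeze}, the fields $r^{-\gamma}(V\circ\Psi-V(\Psi Z_j))$ converge to $\bar A_jG_j^\tau$ locally uniformly in the interior of $S_j$. This limit is therefore divergence free.

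Proposition~\ref{prop:liouville} now shows that $W_{j_*}$ is constant on $S_{j_*}$. This contradicts \eqref{eq:nonconstant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:layers}}

Assume first that the configuration is regular, and put $\mathcal D=\|u\|_{L^2(B_1)}+\|f\|$. If $B_r(x)\subset B_1$, then $u(x+r\,\cdot)$ is a weak solution in $B_1$ for the rescaled configuration, with data $rf_j(x+r\,\cdot)$. Since $r\leq1$, the hypotheses hold with the same $\mathbf p$, and the norm of the data does not increase. Define
\[
 \Phi(x,r)=\pn{u(x+r\,\cdot)}_{m,\gamma;B_1},\qquad
 \mathcal S=\sup_{B_{2r}(x)\subset B_{3/4}}r^{n/2}\Phi(x,r),
\]
where the norm refers to the rescaled layers. Piecewise smoothness gives $\mathcal S<\infty$.

H\"older quotients at distance at least $r/4$ are controlled by suprema. Hence
\[
 \Phi(x,r)\leq C\sup_{y\in B_r(x)}\Phi(y,r/4).
\]
If $B_{2r}(x)\subset B_{3/4}$ and $y\in B_r(x)$, then $B_r(y)\subset B_{3/4}$. Proposition~\ref{prop:blowup}, applied on $B_{r/2}(y)$, gives
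\[
 \Phi(y,r/4)\leq\delta\Phi(y,r/2)+CC_\delta r^{-n/2}\mathcal D
 \leq Cr^{-n/2}(\delta\mathcal S+C_\delta\mathcal D).
\]
Thus $\mathcal S\leq C\delta\mathcal S+CC_\delta\mathcal D$. For $\delta=\delta(\mathbf p)$ small, we obtain $\mathcal S\leq C\mathcal D$. The balls $B_{1/8}(x)$ with $x\in B_{1/2}$ then give \eqref{eq:layers}.

In the general case, let $\varphi_\eps$ denote standard nonnegative mollifiers, and set
\[
 h_j^\eps=h_j*\varphi_\eps+j\eps,\qquad A_j^\eps=A_j*\varphi_\eps,\qquad
 f_j^\eps=f_j*\varphi_\eps.
\]
With the same $k_j$, this is a regular configuration with the same $\mathbf p$, and $\|f^\eps\|\leq\|f\|$. Write $a=k_jA_j$ and $F=k_jf_j$ in $L_j$, and define $a^\eps$ and $F^\eps$ in the same way. Then $a^\eps\to a$ and $F^\eps\to F$ boundedly and almost everywhere.

By \eqref{eq:elliptic} and Korn's first inequality, the forms of $a^\eps$ are coercive on $H_0^1(B_1)$ with constant $c=\frac12\lambda\min_jk_j$. Let $u^\eps\in u+H_0^1(B_1)$ be the weak solution for the regularized configuration. Testing both equations with $u^\eps-u$ gives
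\[
 c\|\nabla(u^\eps-u)\|_{L^2(B_1)}\leq\|(a^\eps-a)\nabla u\|_{L^2(B_1)}
 +\|F^\eps-F\|_{L^2(B_1)}\to0.
\]
Each compact subset of $L_j$ lies in $L_j^\eps$ for small $\eps$. The estimate for $u^\eps$ therefore shows that $u^\eps\to u$ in $C^m_{\mathrm{loc}}(L_j\cap B_{1/2})$. Passing to the limit at each point and each pair of points of $L_j\cap B_{1/2}$ proves \eqref{eq:layers}.\qed

\subsection{Proof of Theorem~\ref{thm:inclusions}}

In this proof, constants have the dependence stated in the theorem, and $\mathcal D$ denotes the expression in parentheses in \eqref{eq:inclusions}. We first show that, for a small fixed $r$, the geometry in each ball $B_r(x_0)$ with $x_0\in\Om'$ is of the form \eqref{eq:graphs}.

Suppose that there are points $z_\pm\in\partial D_\pm\cap B_r(x_0)$, with outer unit normals $\mathbf n_\pm$. For small $s$, the domain $D_\pm$ contains
\[
 \{x\in B_s(z_\pm):(x-z_\pm)\cdot\mathbf n_\pm<-Cs^{1+\gamma}\}.
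\]
Take $s=r^{1/(1+\gamma)}$, so that $s>4r$ when $r$ is small. If $\omega=|\mathbf n_-+\mathbf n_+|>0$, consider the point
\[
 z_--\frac{s}{2\omega}(\mathbf n_-+\mathbf n_+).
\]
It lies in both domains if $s\omega/4>2r+Cs^{1+\gamma}$. As the domains are disjoint, we conclude that $\omega\leq Cr^{\gamma/(1+\gamma)}$.

Choose coordinates with origin $x_0$ and $e_n=\mathbf n_-$, and fix $r<r_0/4$ sufficiently small. By the implicit function theorem, the domains $D_-$ and $D_+$ agree in $B_{4r}$ with $\{x_n<h_1(x')\}$ and $\{x_n>h_2(x')\}$. The functions $h_1,h_2$ have controlled $C^{m,\gamma}$ norms and slopes at most $1/3$. Their graphs over $\{|x'|<2r\}$ lie in $B_{4r}$, so disjointness gives $h_1\leq h_2$ there. Multiply both by the same nonnegative cutoff, equal to one for $|x'|\leq r$ and supported in $\{|x'|<2r\}$. This extends them to $\R^{n-1}$ and preserves their order.

In $B_r$, equation \eqref{eq:model} now has the form \eqref{eq:weak}, with conductivities $(k_-,1,k_+)$ and data $(F_-/k_-,F_0,F_+/k_+)$. Condition \eqref{eq:MC} holds with $K=1$. If at most one boundary meets $B_r(x_0)$, the same holds with a single interface, oriented so that the conductivity increases upward. We apply Theorem~\ref{thm:layers}, after rescaling, at every $x_0\in\Om'$. H\"older quotients at distance at least $r/2$ are controlled by suprema. Hence the first three terms in \eqref{eq:inclusions} are at most $C\mathcal D$.

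For the last term, put $U=k_+u$ in $D_+$. Then $U$ solves the conormal problem
\[
 \Delta U=\dv F_+\ \text{ in }D_+,\qquad
 (\nabla U-F_+)\cdot\mathbf n_+=\psi\ \text{ on }\partial D_+,
\]
where $\psi=(\nabla u|_{D_0}-F_0)\cdot\mathbf n_+$. A one-sided neighbourhood of $\partial D_+$ lies in $D_0\cap\Om'$. The estimate already proved therefore bounds $\psi$ in $C^{m-1,\gamma}(\partial D_+)$ by $C\mathcal D$. The energy estimate bounds $U$, minus its mean, in $H^1(D_+)$ by $C\mathcal D$. The Schauder estimate for the conormal problem in the single domain $D_+$, see \cite{ADN,Lieberman}, now gives $\|\nabla U\|_{m-1,\gamma;D_+}\leq C\mathcal D$.\qed

\section{Necessity of the hypotheses}\label{sec:examples}

We finish by showing that neither the monotone contrast condition nor the bound on the number of layers can be removed. In this section, $d=1$, $A_j=\mathrm I$ and $f_j=0$.

\subsection{Proof of Theorem~\ref{thm:necessity}}

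Fix an element of $\mathcal K$ and indices $i<j<l$. Let $\psi\colon\R^{n-1}\to[0,1]$ be smooth, with $\|\nabla\psi\|_{m-1,\gamma}\leq M$. Set $h_q=-2$ for $q\leq i$, $h_q=0$ for $i<q\leq j$, $h_q=\psi$ for $j<q\leq l$, and $h_q=2$ for $q>l$. In $B_1$, the conductivity $a$ then equals $k_i$ for $x_n<0$, equals $k_j$ for $0<x_n<\psi(x')$, and equals $k_l$ for $x_n>\psi(x')$.

First take $\psi=\eps$ constant and $u=\int_0^{x_n}k_j/a$. This is a weak solution with $|\nabla u|=1$ in $L_j$, and $|u|\leq\eps+k_j/\min\{k_i,k_l\}$ in $B_1$. Letting $\eps\to0$ in \eqref{eq:assumed} gives
\begin{equation}\label{eq:valley}
 \min\{k_i,k_l\}\leq C_0k_j.
\end{equation}

Next put $\eta=1/(16C_0)$. Choose $\psi=\psi(x_1)$ with $\psi=0$ for $|x_1|\leq\eta$ and $\psi=\eps$ for $|x_1|\geq2\eta$. Here $0<\eps<1/4$ is fixed so small that the bound on $\nabla\psi$ holds. Let
\[
 g(x)=\max\{-1,\min\{x_1/\eta,1\}\},
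\]
and let $u\in g+H_0^1(B_1)$ be the weak solution. Then $|u|\leq1$. Since $u$ minimizes the energy and $\nabla g=0$ in $L_j$,
\begin{equation}\label{eq:energy}
 k_j\int_{L_j\cap B_1}|\nabla u|^2\dd x\leq\eta^{-2}|B_1|\max\{k_i,k_l\}.
\end{equation}

Consider the chords of $B_1$ parallel to $e_1$ with $|(x_2,\dots,x_n)|<1/4$ and $0<x_n<\eps$. On almost every such chord, $u$ is absolutely continuous and runs from $-1$ to $1$. The part with $|x_1|\leq2\eta$ lies in $B_{1/2}$, so by \eqref{eq:assumed} it contributes at most $4\eta C_0<1$. The rest lies in $L_j$, and the integral of $|\partial_1u|$ over it is at least one. By the Cauchy--Schwarz inequality and Fubini's theorem, the integral in \eqref{eq:energy} is at least $c(n,\eps)>0$. Thus
\begin{equation}\label{eq:peak}
 k_j\leq C_1\max\{k_i,k_l\},
\end{equation}
where $C_1\geq C_0$ does not depend on the element of $\mathcal K$.

Both \eqref{eq:valley} and \eqref{eq:peak} hold trivially if $j=i$ or $j=l$. Suppose that $k_0\leq k_N$. For $1\leq j\leq N$, \eqref{eq:valley} gives $k_0\leq C_1k_j$, and then \eqref{eq:peak} gives
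\[
 k_{j-1}\leq C_1\max\{k_0,k_j\}\leq C_1^2k_j.
\]
This is \eqref{eq:MC} with $K=C_1^2$. If $k_N\leq k_0$, the same argument applies in the reverse order.\qed

\subsection{Dependence on the number of layers}

Our last example shows that increasing conductivities do not give a uniform estimate when there are arbitrarily many layers.

\begin{prop}
The constant in Theorem~\ref{thm:layers} cannot be chosen independently of $N$, even for flat interfaces and $K=1$.
\end{prop}

\begin{proof}
For $\mu>1$, the function $u=e^{x_n}\sin(\mu x_1)$ solves $\dv(a\nabla u)=0$ with $a=e^{(\mu^2-1)x_n}$. Approximate $a$ uniformly on $B_1$ by increasing step functions of $x_n$. The corresponding solutions in $u+H_0^1(B_1)$ converge to $u$ in $H^1(B_1)$. A constant independent of $N$ would therefore give
\[
 \mu\leq\|\nabla u\|_{L^\infty(B_{1/2})}\leq C\|u\|_{L^2(B_1)}\leq Ce|B_1|^{1/2}
\]
for every $\mu>1$, which is impossible.
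\end{proof}

\end{document}
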